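\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{{\bf R}}

\begin{document}

\begin{center}
{\Large\bf THE FU-YAU EQUATION AS A PERTURBATION\\[4pt]
OF THE POISSON EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Phong, Picard, and Zhang proved that the Fu-Yau equation with negative slope
has a smooth admissible solution in every dimension, for every sufficiently
large value of $\int_X e^u$. We give a short proof of this theorem. After a
rescaling of $e^u$, the equation is a small perturbation of the Poisson
equation, and the contraction mapping principle solves it. The only elliptic
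theory needed is linear, and the sign of the slope plays no role.
\end{abstract}

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X,\om)$ of complex dimension
$n\geq 2$, a real number $\alpha$ called the slope, a smooth real $(1,1)$-form
$\rho$, and a smooth real function $\mu$. Functions on $X$ will be integrated
against $\om^n/n!$. This paper concerns the Fu-Yau equation
\begin{equation}\label{FY}
\ddb(e^u\om-\alpha e^{-u}\rho)\wedge\om^{n-2}
+n\alpha\,\ddb u\wedge\ddb u\wedge\om^{n-2}+\mu\,\frac{\om^n}{n!}=0
\end{equation}
for a real function $u$. A solution is called admissible if the eigenvalues
$\lambda'_1,\dots,\lambda'_n$ of the form
\begin{equation}\label{omegaprime}
\om'=e^u\om+\alpha e^{-u}\rho+2n\alpha\,\ddb u
\end{equation}
with respect to $\om$ satisfy $\sum_j\lambda'_j>0$ and
$\sum_{j<k}\lambda'_j\lambda'_k>0$ at every point. Fu and Yau
\cite{FY1,FY2} introduced the equation and solved it for $n=2$. The first
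existence theorem in higher dimensions is due to Phong, Picard, and Zhang
\cite[Theorem 1]{PPZ1}, who treated $\alpha<0$. Our purpose is to give an
elementary proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $n\geq2$ and $\alpha\in\R$, and assume that $\int_X\mu=0$. There is a
constant $M'$, depending only on $(X,\om)$, $\alpha$, $\rho$, $\mu$, such that
for every $M_0\geq M'$ the equation (\ref{FY}) has a smooth solution $u$ with
\begin{equation}\label{normalization}
\int_X e^u=M_0
\end{equation}
and $\om'>0$. In particular, $u$ is admissible.
\end{theorem}

The equation comes from the Strominger system \cite{S}. Fu and Yau showed that
this system reduces to (\ref{FY}) for a natural family of metrics on the torus
fibrations of Goldstein and Prokushkin \cite{GP}. Through this reduction,
Theorem \ref{main} yields the solutions of the modified Strominger system
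described in \cite[Theorem 2]{PPZ1}.

\medskip
The proof in \cite{PPZ1} treats (\ref{FY}) as a complex $2$-Hessian equation.
It combines the method of continuity with Moser iteration, a second order
estimate of Hou-Ma-Wu type \cite{HMW}, a blow-up argument based on the
Liouville theorem of Dinew and Ko{\l}odziej \cite{DK}, and a $C^{2,\gamma}$
estimate for concave equations. Later proofs, valid for both signs of
$\alpha$, were found by Chu, Huang, and Zhu \cite{CHZ1,CHZ2}, who normalize
$e^{-u}$ instead of $e^u$, and by Phong, Picard, and Zhang \cite{PPZ3}; see
also \cite{PPZ2} for a parabolic proof when $n=2$. The statement of Theorem
\ref{main} is thus already known for all $\alpha$. These later proofs stay in
a region where $e^{-u}\,\ddb u$ is small, and so avoid the blow-up argument.
They still require a continuity path or a flow, Moser iteration, and maximum
principle estimates for the gradient and the complex Hessian.

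\medskip
None of these steps is needed here. When $e^u$ is multiplied by a large
constant $M$, the term $\ddb(e^u\om)$ in (\ref{FY}) is multiplied by $M$, the
term containing $\rho$ is divided by $M$, and the other two terms do not
change. Moreover, both the dominant term and the condition
(\ref{normalization}) are linear in $e^u$. Writing $e^u=\e^{-1}(1+v)$, with
$\e$ proportional to $1/M_0$, therefore leads to an equation
\[
\Delta v=-\e N_\e(v),\qquad \int_X v=0,
\]
where $N_\e$ is a second order operator with bounds independent of $\e$. Since
$\Delta^{-1}$ gains two derivatives, $-\e\Delta^{-1}N_\e$ is a contraction
for small $\e$.

\medskip
Perturbation from the large radius limit is a familiar idea for the Strominger
system. On K\"ahler Calabi-Yau threefolds it was carried out with the implicit
function theorem by Li and Yau \cite{LY}, Andreas and Garcia-Fernandez
\cite{AG}, and Collins, Picard, and Yau \cite{CPY}. The last of these is the
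closest in method to the present paper: it trades a large radius for a small
slope, produces $C^{3,\gamma}$ solutions, and differentiates the equations to
obtain smoothness. For torus fibrations, the formal expansion in the slope is
studied by Melnikov, Minasian, and Sethi \cite{MMS}. For (\ref{FY}) itself,
the fact that the linearized operator is close to a Laplacian at large scale
underlies \cite{PPZ2,PPZ3,CHZ1}. Our contribution is only the observation that
Theorem \ref{main} follows directly from such a perturbation argument, which we
have not seen in the literature. The argument constructs one solution for each
large $M_0$. It does not recover the a priori estimates for general admissible
solutions proved in \cite{PPZ1,CHZ2}, which are of independent interest.

\medskip
In \S 2 we rescale the equation and state the two facts from linear theory
that we use. In \S 3 we estimate $N_\e$, and in \S 4 we prove Theorem
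\ref{main}.

\section{The Fixed Point Method}

\subsection{The Fu-Yau equation as a Poisson equation}

Define $\Delta$ by $\Delta h\,\frac{\om^n}{n!}=\ddb h\wedge\om^{n-1}$. As
$\om$ is K\"ahler, this is a constant multiple of the Laplace-Beltrami
operator. Let $V$ be the volume of $X$, and set
\begin{equation}\label{ansatz}
\e=\frac{V}{M_0},\qquad e^u=\frac{1+v}{\e},
\end{equation}
where $v>-1$ is the new unknown. The normalization (\ref{normalization}) is
then equivalent to $\int_Xv=0$. We have $\ddb u=\ddb\log(1+v)$ and, since
$d\om=0$,
\[
\ddb(e^u\om)\wedge\om^{n-2}=\e^{-1}\Delta v\,\frac{\om^n}{n!}.
\]
Multiplying (\ref{FY}) by $\e$, we obtain the equivalent equation
\begin{equation}\label{poisson}
\Delta v=-\e N_\e(v),
\end{equation}
where the function $N_\e(v)$ is defined by
\begin{equation}\label{N}
N_\e(v)\,\frac{\om^n}{n!}
=\Big\{n\alpha\big(\ddb\log(1+v)\big)^2
-\e\alpha\,\ddb\Big(\frac{\rho}{1+v}\Big)\Big\}\wedge\om^{n-2}
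+\mu\,\frac{\om^n}{n!}.
\end{equation}

\subsection{The set-up for the fixed point method}

Fix $\gamma=1/2$. Let $C^{k,\gamma}$ be the H\"older space of real functions
on $X$, and $C_0^{k,\gamma}$ the closed subspace of functions with integral
zero. We write $\|\cdot\|$ for the norm of $C^{3,\gamma}$. After multiplying
this norm by a fixed constant, we may assume that
\[
\sup_X|f|\leq\|f\|,\qquad \|fg\|\leq\|f\|\,\|g\|.
\]
We shall solve (\ref{poisson}) in the complete metric space
\[
B=\{v\in C_0^{3,\gamma}:\ \|v\|\leq 1/2\}.
\]
From now on, $C$ denotes constants depending only on $(X,\om)$, $\alpha$,
$\rho$, $\mu$. We use two classical facts about linear equations.

\begin{itemize}
\item[(L1)] The operator $\Delta:C_0^{3,\gamma}\to C_0^{1,\gamma}$ is
bijective \cite[Theorem 4.7]{Au}. Its inverse $G$ is bounded, by the open
mapping theorem.

\item[(L2)] Let $L=\sum a^{pq}\p_p\p_q$ on an open subset of $\R^m$, with
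$(a^{pq})$ positive definite at each point, and let $j\geq0$. If $h\in C^2$,
and if $a^{pq}$ and $Lh$ are in $C^{j,\gamma}_{\rm loc}$, then
$h\in C^{j+2,\gamma}_{\rm loc}$ \cite[Theorem 6.17]{GT}.
\end{itemize}

\section{The Lipschitz Estimate}

\begin{proposition}\label{lipschitz}
There is a constant $A\geq1$, depending only on $(X,\om)$, $\alpha$, $\rho$,
$\mu$, such that for all $0<\e\leq1$ and $v,w\in B$ we have
$N_\e(v)\in C_0^{1,\gamma}$ and
\begin{equation}\label{bounds}
\|GN_\e(v)\|\leq A,\qquad \|GN_\e(v)-GN_\e(w)\|\leq A\,\|v-w\|.
\end{equation}
\end{proposition}

\noindent{\it Proof.} For $v\in B$, the power series of $\log(1+v)$ and
$(1+v)^{-1}$ converge in $C^{3,\gamma}$, so $N_\e(v)\in C^{1,\gamma}$. Put
$a=\log(1+v)$. The wedge product of $\om^{n-2}$ with the braces in (\ref{N})
is the exterior derivative of the $C^1$ form
\[
\Big\{n\alpha\,i\bar\p a\wedge\ddb a
-\e\alpha\,i\bar\p\Big(\frac{\rho}{1+v}\Big)\Big\}\wedge\om^{n-2}.
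\]
Stokes' theorem gives $\int_XN_\e(v)=\int_X\mu=0$.

Next, put $b=\log(1+w)$. Summing the inequalities
$\|v^k-w^k\|\leq k\,2^{1-k}\|v-w\|$, $k\geq1$, in the two power series gives
\begin{equation}\label{series}
\|a-b\|\leq2\,\|v-w\|,\qquad
\Big\|\frac1{1+v}-\frac1{1+w}\Big\|\leq4\,\|v-w\|.
\end{equation}
Comparing with the function $0\in B$, we get $\|a\|\leq1$ and $\|b\|\leq1$.
Since
\[
(\ddb a)^2-(\ddb b)^2=\ddb(a+b)\wedge\ddb(a-b),
\]
the definition (\ref{N}) and the inequalities (\ref{series}) imply
\[
\|N_\e(v)-N_\e(w)\|_{C^{1,\gamma}}
\leq C\,\|a+b\|\,\|a-b\|+C\,\Big\|\frac1{1+v}-\frac1{1+w}\Big\|
\leq C\,\|v-w\|.
\]
Also $\|N_\e(0)\|_{C^{1,\gamma}}\leq C$ by (\ref{N}), so taking $w=0$ gives
$\|N_\e(v)\|_{C^{1,\gamma}}\leq C$. Both estimates in (\ref{bounds}) now
follow from (L1). Q.E.D.

\section{Solving the Fu-Yau equation}

We now prove Theorem \ref{main}. By (\ref{ansatz}), taking $M_0$ large is the
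same as taking $\e$ small.

\subsection{Existence}

Let $0<\e\leq1/(2A)$. By Proposition \ref{lipschitz}, the map
$v\mapsto-\e\,GN_\e(v)$ sends $B$ into $B$ and has Lipschitz constant at most
$1/2$. By the contraction mapping principle it has a fixed point $v\in B$. This
function solves (\ref{poisson}) and has integral zero. Hence
$u=\log(1+v)-\log\e$ is a $C^{3,\gamma}$ solution of (\ref{FY}) and
(\ref{normalization}).

\subsection{Admissibility}

We have $1+v\geq1/2$ and $\|\log(1+v)\|\leq1$. Therefore
\begin{equation}\label{positive}
\e\,\om'=(1+v)\,\om+\frac{\e^2\alpha}{1+v}\,\rho+2n\alpha\e\,\ddb\log(1+v)
\geq\Big(\frac12-C_1\e\Big)\om,
\end{equation}
where $C_1>0$ depends only on $(X,\om)$, $\alpha$, $\rho$. We choose
\[
M'=V\max\{2A,\,4C_1\}.
\]
For every $M_0\geq M'$ we have $\e\leq1/(2A)$ and $C_1\e\leq1/4$. So the
solution $u$ exists and $\om'>0$. All the $\lambda'_j$ are positive, and $u$
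is admissible.

\subsection{Smoothness}

Fix $M_0\geq M'$. In a holomorphic chart with real coordinates
$x^1,\dots,x^{2n}$, the equation (\ref{FY}), divided by $\om^n/n!$, has the
form $F(x,u,Du,D^2u)=0$ with $F$ smooth. The terms of (\ref{FY}) that contain
second derivatives of $u$ are
\[
\ddb u\wedge\big(e^u\om+\alpha e^{-u}\rho+n\alpha\,\ddb u\big)\wedge\om^{n-2}.
\]
Since $u\in C^3$, we may differentiate the equation with respect to $x^\ell$.
This gives
\begin{equation}\label{differentiated}
L(\p_\ell u)=f_\ell(x,u,Du,D^2u),
\end{equation}
where $f_\ell$ is a smooth function of its arguments and $L$ is defined by
\[
Lh\,\frac{\om^n}{n!}=\ddb h\wedge\om'\wedge\om^{n-2}.
\]
At a given point, after a complex linear change of coordinates making $\om$
the identity and $\om'$ diagonal,
\[
Lh=(n-2)!\,\sum_j\Big(\sum_{k\neq j}\lambda'_k\Big)
\frac{\p^2h}{\p z^j\p\bar z^j}.
\]
Thus $L$ is elliptic, because $\om'>0$ and $n\geq2$.

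Suppose that $u\in C^{k,\gamma}$ for some $k\geq3$. Then $\p_\ell u\in C^2$,
and the coefficients of $L$ and the right-hand side of (\ref{differentiated})
are in $C^{k-2,\gamma}_{\rm loc}$. By (L2),
$\p_\ell u\in C^{k,\gamma}_{\rm loc}$ for every $\ell$, so
$u\in C^{k+1,\gamma}$. By induction $u$ is smooth, with no further restriction
on $M_0$. This proves Theorem \ref{main}. Q.E.D.

\end{document}
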